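\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}

\title{Well-spread unions of $p$ bases of $\F_p^n$,\\ and two conjectures on permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list of vectors in $\F_p^n$ is an {\em additive basis} if every vector is the sum of a sublist. The strong additive basis conjecture asserts that the union of any $p$ linear bases is an additive basis. It would follow from a conjecture of Alon, Linial and Meshulam on permanents; the best general bound in the literature is $2(p-1)$ bases. We prove both conjectures, with exactly $p$ bases and for all $p$ and $n$, provided that no $f$-dimensional subspace contains more than $f+1+(p-1)\max\{0,2f-n+1\}$ of the vectors. For $p\geq 7$ and large $n$, almost all choices of bases satisfy this condition. We also prove the permanent conjecture of Kahn and Tarsi, in every positive characteristic, for matrices with no vanishing minor. We do not settle any of these conjectures in full.
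\end{abstract}

\section{Introduction}

Let $p$ be a prime. A finite list of vectors in $\F_p^n$, with repetitions allowed, is an {\em additive basis} if every element of $\F_p^n$ is the sum of some sublist. Jaeger, Linial, Payan and Tarsi \cite{jlpt} conjectured that the union of any $c(p)$ linear bases is an additive basis, for some $c(p)$ independent of $n$. The {\em strong additive basis conjecture} (see \cite{alm,jlpt}) states that one can take $c(p)=p$. Our aim is to reach this number of bases under a hypothesis on the distribution of the vectors among subspaces.

The problem is closely tied to permanents. A matrix with $m$ rows has {\em full permanent rank} if some $m\times m$ submatrix has nonzero permanent. Given a matrix $M$, let $M^{[p-1]}$ be obtained by repeating each row $p-1$ times. Alon, Linial and Meshulam proved the following \cite[Corollary 3.4]{alm}.

\begin{proposition}\label{prop:alm}
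If $M$ is a matrix over $\F_p$ and $M^{[p-1]}$ has full permanent rank, then the columns of $M$ form an additive basis.
\end{proposition}

They conjectured \cite[Conjecture 4.3]{alm} that $(A_1|\cdots|A_p)^{[p-1]}$ has full permanent rank whenever $A_1,\ldots,A_p$ are invertible $n\times n$ matrices over $\F_p$. Following Yu \cite{yu3}, we consider this over all fields of characteristic $p$, and we call it the {\em ALM conjecture}. A related conjecture of Kahn and Tarsi (see \cite{wy,yu1}) states that $(A|A)$ has full permanent rank for every invertible matrix $A$, over any field.

It was shown in \cite{alm} that $O_p(\log n)$ bases suffice. Nagy, Pach and Tomon \cite{npt} showed that $p$ bases suffice for $p\geq5$ if the coefficients $0,1$ are replaced by a suitable set of $O(\log p)$ coefficients. Yu \cite{yu3} proved that four bases suffice when $p=3$. Very recently Keevash \cite{keevash}, and independently Zhou (see the accounts in \cite{keevash,wy}), proved that $2(p-1)$ bases suffice for every $p$. Keevash's theorem applies to arbitrary lists, but the nonzero permanent that it guarantees has order at most half the number of columns, rounded up. It therefore needs about $2(p-1)n$ columns to give full permanent rank. Wu and Yang \cite{wy} proved a weighted form of the Kahn--Tarsi conjecture in characteristic zero, and observed that their theorem fails in every positive characteristic.

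Our main result, Theorem \ref{thm:main}, is a criterion for full permanent rank which can be met with only $pn-1$ columns, in any dimension. It gives the ALM conjecture, and the strong additive basis conjecture, under the hypothesis in the abstract. Our second result gives the Kahn--Tarsi conjecture, in a weighted form, for matrices with no vanishing minor. Both results are partial: we have not been able to remove the extra hypotheses.

Section 2 translates the problems into statements about polynomials. Section 3 contains the main theorem and its consequences. Section 4 treats lists with many repeated vectors, and Section 5 shows where the arguments break down.

\section{Simple reformulations}

Throughout, $K$ is a field of characteristic $p$, and $V=K^n$ has standard basis $x_1,\ldots,x_n$. We regard vectors as linear forms in the symmetric algebra $S(V)=K[x_1,\ldots,x_n]$, whose part of degree $d$ we denote by $S^d$. Put
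\[R=K[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p),\qquad D=(p-1)n,\qquad z_0=(x_1\cdots x_n)^{p-1}.\]
We identify a list $(v_e)_{e\in T}$ with its index set $T$. For $A\subseteq T$, write $v^A=\prod_{e\in A}v_e$, and write $\rk A$ for the dimension of the span of $A$. Let
\[P^d(T)=\operatorname{span}\{v^A:\ A\subseteq T,\ |A|=d\}\leq S^d.\]

\begin{lemma}\label{lem:perm}
Let $T$ be the list of columns of a matrix $M$ with $n$ rows. Then $M^{[p-1]}$ has full permanent rank if and only if $z_0$ has nonzero coefficient in some element of $P^D(T)$.
\end{lemma}

\begin{proof}
Let $|A|=D$. Expanding the permanent of the columns $A$ of $M^{[p-1]}$ shows that it equals $((p-1)!)^n$ times the coefficient of $z_0$ in $v^A$.
\end{proof}

For $\lambda\in V^*$, let $\partial_\lambda$ be the derivation of $S(V)$ with $\partial_\lambda v=\lambda(v)$ for $v\in V$.

\begin{lemma}\label{lem:basic}
Each $\partial_\lambda$ induces a derivation of $R$, and $z_0$ has coefficient zero in $\partial_\lambda f$ for all $f\in S(V)$. An element of $R$ annihilated by every vector of $V$ is a scalar multiple of $z_0$.
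\end{lemma}

\begin{proof}
The first two statements hold because $x_i^p$ has derivative zero. For the third, if $f\in R$ involves a monomial in which $x_i$ has exponent less than $p-1$, then $x_if\neq0$.
\end{proof}

We remark that these lemmas already deal with a list of $pn$ vectors, any $n$ of which are independent. Take $A$ maximal with $v^A\neq0$ in $R$. Then $|A|\leq D$, so the remaining vectors span $V$. They annihilate $v^A$, which is therefore a multiple of $z_0$. However, no such list exists in $\F_p^n$ once $n$ is large.

\section{The main theorem}

For a list $T$ and a subspace $G\leq V$, let $u(G)=|\{e\in T:v_e\notin G\}|$.

\begin{theorem}\label{thm:main}
Let $T$ be the list of columns of a matrix $M$ over $K$ with $n$ rows. Suppose that for $1\leq c\leq n$, every subspace $G$ of codimension $c$ satisfies
\begin{equation}\label{eq:hyp}
u(G)\geq\min\{(2p-1)c-p,\ (p-1)n+c-1\}.
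\end{equation}
Then $M^{[p-1]}$ has full permanent rank.
\end{theorem}

We will move $z_0$ into $P^D(T)$ by subtracting derivatives. To do so, we resolve $S^d/P^d(T)$ by spaces attached to chains of subspaces. Each of these has a basis of monomials, so derivatives can be computed in it explicitly. Keevash's proof \cite{keevash} also uses a Koszul complex and the numbers $u(G)$, though in a different algebra.

Let $F_G^d\leq S^d$ be the span of all products of $d$ vectors of $V$, at most $u(G)$ of which lie outside $G$. Clearly $P^d(T)\leq F_G^d$. Call a basis of $V$ {\em adapted} to $G$ if it contains a basis of $G$. The {\em $G$-codegree} of a monomial in such a basis is the number of its factors outside $G$. Thus $F_G^d$ is spanned by the monomials of $G$-codegree at most $u(G)$.

Let $\mathcal{L}$ be a finite set of subspaces which contains $\{0\}$ and is closed under $G\mapsto G+\langle v_e\rangle$ for each $e\in T$. For example, one may take the spans of all sublists. For a chain $\sigma\subseteq\mathcal{L}$, possibly empty, put
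\[Q_\sigma^d=S^d\Big/\sum_{G\in\sigma}F_G^d,\qquad C^j=\bigoplus_{|\sigma|=j}Q_\sigma^d.\]
In particular $C^0=S^d$. Define $\delta:C^j\to C^{j+1}$ by
\[(\delta q)_\sigma=\sum_{i=0}^j(-1)^iq_{\sigma\setminus\{G_i\}},\qquad \sigma=\{G_0<\cdots<G_j\},\]
where each term is mapped into $Q_\sigma^d$ by the quotient map. Then $\delta^2=0$.

The spaces $P^d(T)$ are familiar from the theory of power ideals \cite{ap,berget}. The description of $H^0$ below, and the use of deletion and contraction, come from that theory. We need the higher cohomology as well.

\begin{lemma}\label{lem:exact}
For every list $T$ and every $d\geq0$, we have $H^0(C)=P^d(T)$ and $H^j(C)=0$ for $j\geq1$.
\end{lemma}

\begin{proof}
We use induction on $|T|$, allowing zero vectors and arbitrary $V$ and $\mathcal{L}$. If $d=0$, then $C^0=K$ and all other terms vanish. So let $d\geq1$.

Suppose first that $T$ has no nonzero vector. Then $P^d(T)=F_{\{0\}}^d=0$, so inserting $\{0\}$ into a chain does not change $Q_\sigma^d$. Hence $C$ is, up to signs, the mapping cone of an identity map, and is exact.

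Now suppose that $v=v_h\neq0$. Let $T'=T\setminus\{h\}$, and let $C'$ be the complex for $T'$ and $\mathcal{L}$ in degree $d-1$. Given a chain $\sigma$, choose a basis of $V$ which contains $v$ and is adapted to every $G\in\sigma$. A monomial $m$ lies in the space $F_G^{d-1}$ for $T'$ if and only if $vm$ lies in the space $F_G^d$ for $T$. Indeed, the codegree and $u(G)$ are both unchanged if $v\in G$, and both increase by one otherwise. Multiplication by $v$ therefore gives an exact sequence of complexes
\[0\longrightarrow C'\longrightarrow C\longrightarrow\overline{C}\longrightarrow0.\]
The summand of $\overline{C}$ indexed by $\sigma$ is $S^d(V/\langle v\rangle)/\sum_{G\in\sigma}\overline{F}_G$, where $\overline{F}_G$ is the image of $F_G^d$. This image is spanned by the products with at most $u(G)$ factors outside $(G+\langle v\rangle)/\langle v\rangle$. Since $u(G+\langle v\rangle)\leq u(G)$, we have
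\begin{equation}\label{eq:incl}
\overline{F}_{G+\langle v\rangle}\leq\overline{F}_G.
\end{equation}

Let $E$ be the subcomplex of $\overline{C}$ formed by the chains having a member that does not contain $v$. We claim that $E$ is exact. Write such a chain as $\tau\cup\rho$, where $\tau$ is the nonempty initial segment of members not containing $v$, and filter $E$ by $|\tau|$. The successive quotients are direct sums of complexes, one for each $\tau$. If $G$ is the largest member of $\tau$, the corresponding complex is indexed by the chains $\rho$ whose members all contain $G+\langle v\rangle$. By (\ref{eq:incl}), inserting $G+\langle v\rangle$ into $\rho$ does not change the summand. Each of these complexes is thus again the cone of an identity map, and the claim follows.

The quotient $\overline{C}/E$ is the complex in degree $d$ for the image $T''$ of $T'$ in $V/\langle v\rangle$, with the subspaces $G/\langle v\rangle$ for $v\in G\in\mathcal{L}$. By induction and the long exact sequence, $H^j(C)=0$ for $j\geq1$, and
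\[\dim H^0(C)=\dim P^{d-1}(T')+\dim P^d(T'').\]
Finally, $P^d(T)$ lies in $H^0(C)$, contains $vP^{d-1}(T')$, and maps onto $P^d(T'')$ modulo $v$. So it equals $H^0(C)$.
\end{proof}

Since $\partial_\lambda F_G^d\leq F_G^{d-1}$, each chain $\sigma$ gives a second complex
\[X_{\sigma,k}=Q_\sigma^{D+k}\otimes\Lambda^kV^*\qquad(k\geq0),\]
with differential
\[\partial(f\otimes\lambda_1\wedge\cdots\wedge\lambda_k)=\sum_{i=1}^k(-1)^{i-1}\partial_{\lambda_i}f\otimes\lambda_1\wedge\cdots\widehat{\lambda_i}\cdots\wedge\lambda_k\]
and $\partial=0$ on $X_{\sigma,0}$. The next proof adapts the usual monomial proof of Cartier's theorem \cite{cartier}.

\begin{lemma}\label{lem:cartier}
Suppose that (\ref{eq:hyp}) holds. If $|\sigma|=k+1$, then $H_k(X_\sigma)=0$.
\end{lemma}

\begin{proof}
If $V\in\sigma$, then $X_\sigma=0$. Otherwise, the smallest member $G$ of $\sigma$ has codimension $c\geq k+1$. Choose a basis $y_1,\ldots,y_n$ adapted to all members of $\sigma$, with dual basis $\lambda_1,\ldots,\lambda_n$, and let $J=\{j:y_j\in G\}$. Give $y^a\otimes\bigwedge_{i\in I}\lambda_i$ the multidegree $b=a-\mathbf{1}_I$. The differential preserves multidegrees, so we may fix $b$.

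Suppose first that $b_j\not\equiv-1\pmod p$ for some $j\in J$. As $y_j$ lies in every member of $\sigma$, the map $h(f\otimes\omega)=y_jf\otimes\lambda_j\wedge\omega$ is well defined on $X_\sigma$. The operator $\partial h+h\partial$ multiplies $y^a\otimes\bigwedge_{i\in I}\lambda_i$ by $a_j$ if $j\in I$, and by $a_j+1$ otherwise. In both cases the multiplier is $b_j+1\neq0$. So the part of multidegree $b$ is exact.

Suppose instead that $b_j\equiv-1\pmod p$ for all $j\in J$. Consider an element $y^a\otimes\bigwedge_{i\in I}\lambda_i$ of multidegree $b$, with $|I|=k$. We have $a_j\geq p-1$ for all $j\in J\setminus I$, and $|J\setminus I|\geq\max\{0,n-c-k\}$. Hence the $G$-codegree of $y^a$ is at most
\[D+k-(p-1)\max\{0,n-c-k\}=\min\{(p-1)c+pk,\ D+k\}.\]
Since $k\leq c-1$, this is at most $u(G)$ by (\ref{eq:hyp}). Thus $y^a\in F_G^{D+k}$, and the part of $X_{\sigma,k}$ of multidegree $b$ is zero.
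\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $C^j_k=\bigoplus_{|\sigma|=j}X_{\sigma,k}$. The maps $\delta:C^j_k\to C^{j+1}_k$ and $\partial:C^j_k\to C^j_{k-1}$ commute. Starting from $z_0\in C^0_0=S^D$, we choose $z_k\in C^k_k$ so that
\[\delta z_k=\partial z_{k+1}\qquad(k\geq0).\]
This is possible by Lemma \ref{lem:cartier}, because $\delta z_k\in C^{k+1}_k$ is a $\partial$-cycle. Indeed, this is automatic for $k=0$, while for $k\geq1$ we have $\partial\delta z_k=\delta\partial z_k=\delta^2z_{k-1}=0$.

Next, by downward induction, we find $w_k\in C^{k-1}_k$ with
\[z_k=\delta w_k+\partial w_{k+1}\qquad(k\geq1).\]
For $k>n$ we have $\Lambda^kV^*=0$, and we take $w_k=0$. Given $w_{k+1}$ and $w_{k+2}$, where $k\geq0$, we have
\[\delta(z_k-\partial w_{k+1})=\partial(z_{k+1}-\delta w_{k+1})=\partial^2w_{k+2}=0.\]
If $k\geq1$, Lemma \ref{lem:exact} with $d=D+k$ supplies $w_k$. If $k=0$, the same lemma shows that $z_0-\partial w_1\in P^D(T)$. By Lemma \ref{lem:basic}, $z_0$ has coefficient $1$ in this polynomial, so Lemma \ref{lem:perm} completes the proof.
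\end{proof}

Any union of $2p-1$ bases satisfies (\ref{eq:hyp}). This consequence is slightly weaker than the bound of Keevash and Zhou, and we claim no novelty for it. The gain comes from the second term of the minimum, which allows much shorter lists.

\subsubsection*{Consequences for unions of $p$ bases}

Call a list of $pn$ vectors in $V$ {\em well-spread} if, for each $f$, every $f$-dimensional subspace contains at most
\[f+1+(p-1)\max\{0,\,2f-n+1\}\]
of them. On putting $f=n-c$, one sees that this is condition (\ref{eq:hyp}) for lists of length $pn$. Theorem \ref{thm:main} and Proposition \ref{prop:alm} therefore give the following.

\begin{corollary}\label{cor:spread}
For every prime $p$ and every $n$, the ALM conjecture and the strong additive basis conjecture hold for any $p$ bases whose union is well-spread.
\end{corollary}

For a union of $p$ bases, the condition on hyperplanes is automatic. So the corollary applies whenever any $n-1$ of the vectors are independent, that is, whenever their matroid is paving. It also applies over the prime field in arbitrarily large dimensions, as we now check.

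\begin{proposition}
Fix a prime $p\geq7$. The union of $p$ independent, uniformly random bases of $\F_p^n$ is well-spread with probability tending to $1$ as $n\to\infty$.
\end{proposition}

\begin{proof}
A sequence of $pn$ independent uniform vectors consists of $p$ consecutive bases with probability at least $4^{-p}$, so it suffices to consider such a sequence. There are at most $4p^{f(n-f)}$ subspaces of dimension $f$. The probability that one of them contains $m$ of the vectors is thus at most
\[4\binom{pn}{m}p^{-(n-f)(m-f)}.\]
For $f\leq0.51n$, take $m=f+2$. The bound is then $O(n^2\gamma^n)$, where $\gamma=(ep/0.51)^{0.51}p^{-0.98}<1$.

For $0.51n<f<n$, put $c=n-f$. A violation has $m-f\geq(p-1)(n-2c)$, and $c(n-2c)\geq n-2$ for large $n$. The bound is then at most $4\cdot2^{pn}p^{-(p-1)(n-2)}$.

Both bounds are exponentially small, and the condition for $f=n$ always holds. Summing over $f$ proves the proposition.
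\end{proof}

\section{Lists with repeated vectors}

The Kahn--Tarsi conjecture leads to lists with many repetitions, which are not well-spread. We treat these by a minimal counterexample argument. A list is {\em connected} if it cannot be split into two nonempty sublists whose spans meet only in $0$.

\begin{theorem}\label{thm:exchange}
Let $T$ be a list of nonzero vectors in $V$ with $|A|\leq p\rk A$ for all $A\subseteq T$. Suppose that every connected sublist which does not span $V$ has at most $p$ members. Then there is an independent sublist $B$ with $v^{T\setminus B}\neq0$ in $R$.
\end{theorem}

For a list $F$ of nonzero vectors and $j\in\{0,1\}$, let
\[W_j(F)=\operatorname{span}\{v^{F\setminus U}:\ U\subseteq F,\ \rk U=\rk F,\ |U|=\rk F+j\}\leq S(V).\]
Let $\partial W_0(F)$ be the span of all $\partial_\lambda g$ with $\lambda\in V^*$ and $g\in W_0(F)$. We call $F$ {\em integrable} if $W_1(F)\leq\partial W_0(F)$. Part (ii) of the next lemma is a polynomial form of the non-resonant reduction of poles for hyperplane arrangements; compare \cite{esv} and \cite[Lemma 3.2]{wy}.

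\begin{lemma}\label{lem:int}
(i) If $F_1$ and $F_2$ are integrable and their spans meet only in $0$, then $F_1\cup F_2$ is integrable.

(ii) Every list of at most $p$ nonzero vectors is integrable.
\end{lemma}

\begin{proof}
(i) Up to interchanging the two lists, a generator of $W_1(F_1\cup F_2)$ has the form $f_1f_2$, with $f_1\in W_1(F_1)$ and $f_2\in W_0(F_2)$. Write $f_1=\sum_i\partial_{\lambda_i}g_i$ with $g_i\in W_0(F_1)$. We may choose the $\lambda_i$ to vanish on the span of $F_2$, and then $f_1f_2=\sum_i\partial_{\lambda_i}(g_if_2)$.

(ii) We use induction on $|F|$. Let $f=v^{F\setminus U}$ be a generator of $W_1(F)$, and write $U=B\cup\{h\}$ with $B$ a basis of $F$. For $j\in B$, let $\partial_j=\partial_{\lambda_j}$, where $\lambda_j$ is $1$ on $v_j$ and $0$ on the other vectors of $B$. Euler's identity gives
\[\sum_{j\in B}\partial_j(v_jf)=(|F|-1)f.\]
Since $2\leq|F|\leq p$, it suffices to show that each term on the left lies in $\partial W_0(F)$. This is clear if $U\setminus\{j\}$ is a basis of $F$.

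Otherwise, let $H$ consist of the members of $F$ in the span of $B\setminus\{j\}$. Then $U\setminus\{j\}\subseteq H$, so $v_jf\in gW_1(H)$, where $g=v^{F\setminus H}$. By induction, $v_jf$ is a sum of terms $g\,\partial_\lambda a$ with $a\in W_0(H)$. As $\partial_j$ annihilates every polynomial in the vectors of $H$,
\[\partial_j(g\,\partial_\lambda a)=\partial_\lambda(a\,\partial_jg)-\partial_j(a\,\partial_\lambda g).\]
Adding any member of $F\setminus H$ to a basis of $H$ gives a basis of $F$. Hence $a\,\partial_\mu g\in W_0(F)$ for every $\mu\in V^*$, and the right-hand side lies in $\partial W_0(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
All products are taken in $R$. By Lemma \ref{lem:int}, every sublist which does not span $V$ is integrable. Let $T$ be a shortest counterexample, so that
\begin{equation}\label{eq:zero}
v^{T\setminus B}=0\quad\text{for every independent }B\subseteq T.
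\end{equation}
Apply the theorem to $T$ with one member removed. Together with (\ref{eq:zero}), this gives $U\subseteq T$ with $|U|=\rk U+1$ and $v^{T\setminus U}\neq0$. Choose such a $U$ of least size. For each $e\in U$ we have $v_ev^{T\setminus U}=0$. This follows from (\ref{eq:zero}) if $U\setminus\{e\}$ is independent, and from minimality otherwise.

If $U$ spans $V$, then $v^{T\setminus U}$ is a nonzero multiple of $z_0$, by Lemma \ref{lem:basic}. So $|T|=D+n+1>pn$, a contradiction.

Hence the list $F$ of all members of $T$ in the span of $U$ does not span $V$, and is integrable. Put $g=v^{T\setminus F}$. For every basis $B$ of $F$ and every $\lambda\in V^*$, (\ref{eq:zero}) gives
\[v^{F\setminus B}g=0,\qquad v^{F\setminus B}\partial_\lambda g=\sum_{e\in T\setminus F}\lambda(v_e)\,v^{T\setminus(B\cup\{e\})}=0.\]
Differentiating the first equation and using the second, we get $g\,\partial_\lambda v^{F\setminus B}=0$. Thus $g$ annihilates $\partial W_0(F)$, and hence $W_1(F)$. In particular $v^{T\setminus U}=gv^{F\setminus U}=0$, a contradiction.
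\end{proof}

We deduce an analogue of \cite[Theorem 1.7]{wy} in positive characteristic.

\begin{corollary}\label{cor:weighted}
Let $A$ be an $m\times n$ matrix over $K$ with no vanishing minor, and put $L_i=\sum_jA_{ij}x_j$. Let $a_1,\ldots,a_m,c_1,\ldots,c_n\in\{0,\ldots,p-1\}$ satisfy $\sum_jc_j\geq\sum_i(a_i+1)$. Then some monomial $x^\alpha$ with $\alpha_j\leq c_j$ for all $j$ has nonzero coefficient in $\prod_iL_i^{a_i}$.
\end{corollary}

\begin{proof}
Let $T$ consist of $a_i+1$ copies of each $L_i$ and $p-c_j$ copies of each $x_j$. Then $|T|\leq pn$. Any $n$ of the $m+n$ forms $L_i,x_j$ are independent. So a sublist which does not span $V$ consists of independent forms, each repeated at most $p$ times, and Theorem \ref{thm:exchange} applies.

The resulting $B$ contains at most one copy of each form. Hence $\prod_iL_i^{a_i}\prod_jx_j^{p-1-c_j}$ divides $v^{T\setminus B}$, and is therefore nonzero in $R$. This is the required statement.
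\end{proof}

\begin{corollary}
In every positive characteristic, the Kahn--Tarsi conjecture holds for all square matrices with no vanishing minor.
\end{corollary}

\begin{proof}
For $p=2$, the permanent is the determinant. For $p\geq3$, apply Corollary \ref{cor:weighted} with all $a_i=1$ and all $c_j=2$. The matrix formed by taking $\alpha_j$ copies of column $j$ has permanent $\prod_j\alpha_j!$ times the coefficient of $x^\alpha$ in $\prod_iL_i$, which is nonzero.
\end{proof}

\section{Cases in which the arguments break down}

The case $c=n$ of (\ref{eq:hyp}) asks for $pn-1$ vectors, and this cannot in general be lowered. For $p=3$ and $n=2$, the vectors $x_1,x_2,x_1+x_2,x_1-x_2$ satisfy (\ref{eq:hyp}) for $c=1$, but their product $x_1^3x_2-x_1x_2^3$ is zero in $R$. On the other hand, (\ref{eq:hyp}) is far from necessary. For $p,n\geq3$ it excludes $p$ copies of a single basis, for which the ALM conjecture is trivial.

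The bound in Lemma \ref{lem:int}(ii) is also sharp.

\begin{proposition}\label{prop:fail}
Let $p\geq5$ and $m=(p+1)/2$. Let $F$ consist of two copies of each of $m$ pairwise independent vectors $\ell_1,\ldots,\ell_m\in K^2$. Then $F$ is not integrable.
\end{proposition}

\begin{proof}
Put $\ell=\ell_1\cdots\ell_m$. By Lagrange interpolation, the forms $\ell/\ell_i$ span $S^{m-1}$, and for fixed $i$ the forms $\ell/(\ell_i\ell_j)$ with $j\neq i$ span $S^{m-2}$. It follows that $W_0(F)=\ell S^{m-2}$ and $W_1(F)=S^{2m-3}$. These have dimensions $m-1$ and $2m-2$.

So if $F$ were integrable, the map
\[W_0(F)^2\to W_1(F),\qquad(g_1,g_2)\mapsto\frac{\partial g_1}{\partial x_1}+\frac{\partial g_2}{\partial x_2}\]
would be a bijection. But for nonzero $f\in\ell S^{m-3}$, it sends $(x_1f,x_2f)$ to $(2m-1)f=0$.
\end{proof}

This list is an obstacle to the proof of Theorem \ref{thm:exchange}. It is not a counterexample to any of the conjectures.

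\section{Conclusion}

We have shown that $p$ bases suffice, in every dimension, when their union is well-spread. We have also proved the Kahn--Tarsi conjecture for matrices with no vanishing minor. The strong additive basis conjecture, the ALM conjecture and the Kahn--Tarsi conjecture in odd characteristic all remain open in general.

It would be interesting to know whether Theorem \ref{thm:exchange} holds without the assumption on connected sublists. For a union of $p$ bases, its conclusion forces $|B|=n$ and gives the ALM conjecture. The proof of Corollary \ref{cor:weighted} would likewise give the Kahn--Tarsi conjecture for all invertible matrices. Proposition \ref{prop:fail} shows that a further idea is needed, even for sublists of $p+1$ vectors in a plane.

\end{document}
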